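\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

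\begin{document}

\title[Singularities in codimension two on Fano varieties]{Singularities in codimension two on Fano varieties of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A complex log del Pezzo surface of Picard number one has at most four singular points.
Liu and Xie asked whether the number of codimension two components of the singular locus of a klt Fano variety is bounded in terms of its dimension and Picard number.
We show that there is no such bound in any dimension at least three, even for $\bQ$-factorial varieties of Picard number one.
From dimension four on, there is no bound even if one counts only non-canonical components of arbitrarily small log discrepancy.
\end{abstract}

\maketitle

The ground field is $\bC$, except in \S\ref{2} and Example \ref{real}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{1}

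\subsection{Singular points of log del Pezzo surfaces}
A \emph{klt Fano variety} is a normal projective variety with Kawamata log terminal singularities and ample anticanonical divisor.
In dimension two it is called a \emph{log del Pezzo surface}.
Log del Pezzo surfaces of Picard number one form an unbounded family, and yet they have very few singular points.
Keel and McKernan deduced from the orbifold Bogomolov--Miyaoka--Yau inequality that there are at most five (\cite{KeM99}), and Belousov obtained the sharp bound four (\cite{Be09}).
By running the minimal model program, Liu and Xie then proved that an arbitrary log del Pezzo surface $X$ has at most $2\rho(X)+2$ singular points (\cite[Theorem 1.2]{LX21}).

\subsection{Singular loci in higher dimensions}
In higher dimensions one can count either isolated singular points or components of the singular locus of codimension two.
The first number is unbounded for threefolds of Picard number one, by an example of Chen Jiang (\cite[Example-Proposition 5.2]{LX21}).
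The second number is bounded in terms of the dimension and the Picard number for $\bQ$-factorial toric varieties (\cite[Theorem 5.1]{LX21}).
Liu and Xie posed the following problem, which came out of discussions with Cascini, Hacon, Han and Jiang.
They record it as open in every dimension $d\ge 3$, already for $\rho=1$.

\begin{prob}[{\cite[Question 5.4]{LX21}}]\label{prob}
Fix positive integers $d$ and $\rho$.
Is there an upper bound for the number of codimension two components of the singular locus of a $d$-dimensional klt Fano variety $X$ with $\rho(X)\le\rho$?
\end{prob}

The substance of the problem lies in the $\bQ$-factorial case, which is the one produced by the minimal model program.
Indeed, the projective cone over a pluri-anticanonically embedded log del Pezzo surface is a klt Fano threefold of Picard number one, however many singular points the surface has.
But the divisor class group of this cone is as large as that of the surface.

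\subsection{Main results}
Our first result settles Problem \ref{prob} in all the remaining dimensions (transversal types are defined in the Conventions below).

\begin{thm}\label{main1}
Let $d\ge 3$, $k\ge 1$ and $N\ge 1$ be integers.
Then there exist a $\bQ$-factorial klt Fano variety $X$ of dimension $d$ with $\rho(X)=1$, and $N$ distinct subvarieties of codimension two along which $X$ has transversal type $A_k$.
\end{thm}

The singularities counted in Theorem \ref{main1} are Du Val, and the points whose number grows in Jiang's example are terminal.
One might therefore hope to recover a bound by counting only sufficiently bad singularities, in the spirit of \cite[Question 5.3]{LX21}.
Our second result rules this out for $d\ge 4$.

\begin{thm}\label{main2}
Let $d\ge 4$, $r\ge 2$ and $N\ge 1$ be integers.
Then there exist a $\bQ$-factorial klt Fano variety $X$ of dimension $d$ with $\rho(X)=1$, and distinct subvarieties $C_0,\dots,C_{N-1}$ of codimension two, with the following properties:
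\begin{enumerate}
\item $X$ has transversal type $\frac{1}{\ell_n}(1,1)$ along $C_n$, where $\ell_n$ is a positive multiple of $r$. In particular, $C_n$ is the center of a divisor of log discrepancy at most $2/r$.
\item If $d=4$, then the complement of two prime divisors on $X$ is isomorphic to $U\times\bG_m$, where
\begin{equation}\label{MH}
U:=\left(x_0^2+x_1^2+x_2^2+x_3^2=x_0x_1x_2x_3+1\right)\subseteq\bA^4 .
\end{equation}
\end{enumerate}
\end{thm}

Thus all the fourfolds in Theorem \ref{main2} compactify one smooth affine variety.

Both constructions control the class group by a classical device from the theory of conic bundles over non-closed fields (see, e.g., \cite{Is79}): a degenerate fiber whose two components are Galois conjugate contributes no divisor class.
For Theorem \ref{main2} we also use the Vieta involutions of the Markoff--Hurwitz equation \eqref{MH}, which go back to \cite{Hu07}.
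These act almost linearly on the logarithms of large solutions, a fact on which the counting results of \cite{Ba94,GMR19} are built.
We apply it to valuations.
Up to adjoining roots, the fourfold $X$ is then the $\Proj$ of a bigraded section ring on a compactification of $U$.
That Cox rings of Fano varieties are log terminal is known from \cite{Br13,GOST15}, and we verify directly the variant needed here.

\subsection{Organization of article}
Three general lemmas are collected in \S\ref{2}.
The class group, the volume form and two valuations of the threefold $U$ are studied in \S\ref{3}.
Theorem \ref{main1} is proved in \S\ref{4}, which depends only on \S\ref{2}, and Theorem \ref{main2} is proved in \S\ref{5}.
The last section contains an example over $\bR$ and a question that our results leave open.

\begin{conventions}
For singularities of pairs we follow \cite{KoM98}.
Let $C$ be a subvariety of codimension two in a $d$-dimensional variety $X$, and let $(Q,o)$ be a surface singularity.
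We say that $X$ has \emph{transversal type} $Q$ along $C$ if, near a general point of $C$, the pair $C\subseteq X$ is analytically isomorphic to $\{o\}\times\bA^{d-2}\subseteq Q\times\bA^{d-2}$.
All valuations are trivial on the ground field.
\end{conventions}

\begin{notation}
The following symbols are used throughout:
\begin{itemize}
\item $\rho(X)$: the Picard number of a projective variety $X$ over its ground field.
\item $\Cl(S)$: the divisor class group of a normal domain or a normal variety $S$.
\item $\ord_E\theta$: the order of a rational form $\theta$ of top degree along a prime divisor $E$ on a normal birational model.
\item $\frac{1}{\ell}(1,1)$: the quotient of $\bA^2$ by the scalar action of $\mu_\ell$. The exceptional curve of its minimal resolution has log discrepancy $2/\ell$.
\end{itemize}
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{2}

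In this section $\bk$ is any field of characteristic zero.
Class groups and Picard numbers are taken over $\bk$, while conditions on singularities may be checked over its algebraic closure.

\subsection{Fano varieties from graded rings}

\begin{lem}\label{cone}
Let $S=\bigoplus_{j\ge0}S_j$ be a finitely generated normal graded domain with $S_0=\bk$ and $\dim S\ge2$.
Assume that $\Cl(S)$ is a torsion group and that $\Spec S$ is klt.
Then:
\begin{enumerate}
\item $X:=\Proj S$ is a $\bQ$-factorial klt Fano variety with $\rho(X)=1$.
\item There is a graded ring $S'$ satisfying the same assumptions such that $\Proj S'$ contains the total space of a line bundle on $X$ as an open subset.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $e>0$ such that $S^{(e)}:=\bigoplus_jS_{ej}$ is generated by $S_e$.
Then $V:=\Spec S^{(e)}$ is normal, being the quotient of $\Spec S$ by $\mu_e$.
Let $\pi$ be the quotient morphism.
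Since $\pi_*\pi^*D=(\deg\pi)D$ for every Weil divisor $D$ on $V$, the group $\Cl(V)$ is torsion.
The ramification formula reads $K_{\Spec S}=\pi^*(K_V+\Delta)$ with $\Delta\ge0$, so $(V,\Delta)$ is klt by \cite[Proposition 5.20]{KoM98}.
As $V$ is $\bQ$-factorial, $V$ itself is klt.

Now $V$ is the affine cone over $X$ with respect to an ample line bundle $H$, and $\Cl(V)\simeq\Cl(X)/\bZ H$.
Hence every Weil divisor on $X$ is $\bQ$-linearly equivalent to a rational multiple of $H$.
So $X$ is $\bQ$-factorial with $\rho(X)=1$.
Since the cone is klt, $X$ is klt and $-K_X$ is ample by \cite[Lemma 3.1]{Ko13}.
This proves (1).

For (2), take $S':=S^{(e)}[z]$ with $\deg z=e$.
Then $\Proj S'$ is the projective cone over $X$, and the complement of its vertex is a line bundle on $X$.
\end{proof}

\begin{lem}\label{klt}
Let $V$ be a normal variety, and let $\theta$ be a non-zero rational form of top degree with $\ord_E\theta\ge-1$ for every prime divisor $E$ over $V$.
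Assume that $\divi\theta=-D$ for an effective $\bQ$-Cartier divisor $D$, and that $V\setminus\Supp D$ is smooth.
Then $V$ is klt.
\end{lem}

\begin{proof}
The divisor $K_V=-D$ is $\bQ$-Cartier, and the log discrepancy of $E$ equals $1+\ord_E\theta+\ord_ED$.
This is positive when the center of $E$ lies in $\Supp D$.
Otherwise the center meets the smooth locus, and the log discrepancy is at least $1$.
\end{proof}

\subsection{Affine conic bundles without split fibers}

\begin{lem}\label{conic}
Let $B$ be a polynomial ring over $\bk$, and let $\alpha,\beta\in B$ be non-zero and coprime, with $\alpha$ not a square.
Assume the following:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every prime factor $p$ of $\alpha$, the element $\beta$ is not a square in $\Frac(B/pB)$.
\item For every prime factor $p$ of $\beta$, the element $\alpha$ is not a square in $\Frac(B/pB)$.
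\end{enumerate}
Then $S:=B[u,v]/(u^2-\alpha v^2-\beta)$ is a domain with $S^\times=\bk^\times$.
If $S$ is normal, then $\Cl(S)$ has order at most two.
\end{lem}

\begin{proof}
Put $F:=\Frac B$.
The generic fiber $\Gamma:=\Spec(S\otimes_BF)$ is the complement of one closed point of degree two in a smooth projective conic over $F$.
Hence its units are the elements of $F^\times$.
Divisor classes on the conic are determined by their degrees, so $\Cl(\Gamma)$ has order at most two.
The $B$-module $S$ is free with a basis containing $1$.
Thus $S$ is a domain and $S\cap F=B$, which gives $S^\times=B^\times=\bk^\times$.

Let $p$ be a prime element of $B$.
The polynomial $u^2-\alpha v^2-\beta$ is irreducible over $\Frac(B/pB)$.
This is clear if $p\nmid\alpha\beta$, and it follows from (a) or (b) otherwise.
Since $S/pS$ is free over $B/pB$, the element $p$ is prime in $S$.
If $S$ is normal, Nagata's theorem now gives $\Cl(S)\simeq\Cl(\Gamma)$.
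\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the Markoff--Hurwitz threefold}\label{3}

Let $A$ be the coordinate ring of the hypersurface $U$ in \eqref{MH}, and put $P:=x_0x_1x_2x_3$.

\subsection{Units and divisor classes}

\begin{lem}\label{U}
$U$ is a smooth irreducible threefold, $A^\times=\bC^\times$, and $\Cl(A)$ is finite.
\end{lem}

\begin{proof}
At a singular point we would have $2x_i^2=P$ for all $i$.
The sum of these equalities, together with \eqref{MH}, gives $P=1$.
Their product gives $16P^2=P^4$, a contradiction.
So $U$ is smooth.

With $u:=x_0-\frac12x_1x_2x_3$ and $v:=\frac12x_1$, the equation of $U$ becomes
\[
u^2-\alpha v^2=\beta,\qquad \alpha:=(x_2x_3-2)(x_2x_3+2),\quad \beta:=1-x_2^2-x_3^2 .
\]
The two conics $x_2x_3=\pm2$ in $\bA^2$ are smooth and disjoint.
Each meets the smooth conic $\beta=0$ in four distinct points, given by $(x_2+x_3)^2=1\pm4$ and $(x_2-x_3)^2=1\mp4$.
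By B\'ezout's theorem these intersections are transversal.
Hence $\beta$ has a simple zero on each component of $\alpha=0$, and $\alpha$ has a simple zero on $\beta=0$.
Therefore Lemma \ref{conic} applies.
\end{proof}

\subsection{The recurrence and the volume form}
Let $K:=\Frac A$.
Extend $x_0,\dots,x_3$ to a sequence $(x_m)_{m\in\bZ}$ in $A$ by the rule
\begin{equation}\label{rec}
x_m+x_{m+4}=x_{m+1}x_{m+2}x_{m+3}.
\end{equation}
Each step replaces one root of \eqref{MH}, viewed as a quadratic equation in one variable, by the other root.
Hence any four consecutive terms satisfy \eqref{MH} and generate $A$.

Let $y_0,y_1,y_2,y_3$ be four consecutive terms, taken in any order.
Then $A$ is free of rank two over the polynomial ring $\bC[y_1,y_2,y_3]$.
Put $\tau:=y_0/(y_1y_2y_3)$.
Dividing \eqref{MH} by $(y_1y_2y_3)^2$, we get
\begin{equation}\label{tau}
\tau(1-\tau)=h,\qquad h:=(y_1y_2)^{-2}+(y_1y_3)^{-2}+(y_2y_3)^{-2}-(y_1y_2y_3)^{-2}.
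\end{equation}

Let $\omega$ be the Poincar\'e residue form of the hypersurface \eqref{MH}.
It is regular and nowhere zero on $U$, and
\begin{equation}\label{omega}
\omega=\pm\frac{dy_1\wedge dy_2\wedge dy_3}{2y_0-y_1y_2y_3}
=\pm\frac{1}{2\tau-1}\cdot\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3}.
\end{equation}
For the orderings of $x_0,\dots,x_3$ this is the definition of $\omega$.
It holds for all other quadruples because replacing $y_0$ by $y_1y_2y_3-y_0$ only changes the sign.
For two further variables $s$ and $t$, we put
\[
\theta:=\omega\wedge\frac{ds}{s}\wedge\frac{dt}{t}.
\]

\begin{lem}\label{log}
The form $\omega$ (resp.\ $\theta$) has order at least $-1$ along every divisorial valuation of $K$ (resp.\ $K(s,t)$).
\end{lem}

\begin{proof}
Let $\nu$ be the valuation, $\cO$ its valuation ring and $\varpi$ a uniformizer.
Let $M$ be the $\cO$-module of rational $1$-forms generated by $d\varpi/\varpi$ and the $df$ with $f\in\cO$.
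It contains $df/f$ for every non-zero rational function $f$, and its top exterior power consists of the forms of order at least $-1$.

Put $\tau_i:=x_i^2/P$ for $0\le i\le3$.
If $\nu(2\tau_i-1)\le0$ for some $i$, the assertion follows from \eqref{omega} with $y_0=x_i$.
Suppose that $\nu(2\tau_i-1)>0$ for all $i$.
Then $\nu(\tau_i)=0$, and
\[
\sum_{i=0}^3(2\tau_i-1)=\frac{2}{P}-2
\]
has positive value, so that $\nu(P)=0$.
It follows that $\nu(x_i)=0$ for $0\le i\le 3$, and hence $A\subseteq\cO$.
Since $\omega$ is regular on $U$, it lies in $\bigwedge^3M$, and the assertion holds in this case too.
\end{proof}

\subsection{A pair of conjugate valuations}\label{3-3}

\begin{defin}
A \emph{degree function} is the negative $\delta=-\nu$ of a discrete valuation.
We write $f\approx f'$ if $\delta(f-f')<\delta(f)$.
We say that $\delta$ (or $\nu$) is \emph{monomial} in algebraically independent elements $z_1,\dots,z_j$ if the degree of every non-zero Laurent polynomial in them is the largest degree of one of its terms.
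\end{defin}

Suppose that $\delta$ is monomial in $z_1,\dots,z_j$, and that $z_i'\approx z^{\gamma_i}$ for a basis $\gamma_1,\dots,\gamma_j$ of $\bZ^j$.
Then $\delta$ is monomial in $z_1',\dots,z_j'$, because distinct Laurent monomials in the $z_i'$ are equivalent under $\approx$ to distinct Laurent monomials in the $z_i$.

Fix $N\ge1$ and put $L:=N+3$.
Define positive integers $a_m$ for $m\ge0$ and $b_m$ for $m\le L+2$ by
\begin{align*}
&a_0=a_1=a_2=1, && a_{m+3}=a_m+a_{m+1}+a_{m+2}\quad(m\ge0),\\
&b_m=a_m\quad(L\le m\le L+2), && b_m=b_{m+1}+b_{m+2}+b_{m+3}\quad(m\le L-1).
\end{align*}

Consider the total degree on $\bC(x_0,x_1,x_2)$, and the equation \eqref{tau} for $y_0=x_3$.
Here $h$ has negative degree, so the equation reduces to $\tau(1-\tau)=0$ over the residue field.
By Hensel's lemma, the total degree has two extensions to $K$, both with values in $\bZ$.
Let $\delta_+$ be the one for which $\tau\approx1$, that is, $x_3\approx x_0x_1x_2$.

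Let $\sigma$ be the non-trivial automorphism of $K$ over $K_0:=\bC(x_L,x_{L+1},x_{L+2})$.
It preserves $A$ and exchanges $x_{L-1}$ and $x_{L+3}$.
We put $\delta_-:=\delta_+\circ\sigma$.

\begin{lem}\label{degrees}
The degree functions $\delta_\pm$ have the following properties:
\begin{enumerate}
\item For $m\ge0$, we have $\delta_+(x_m)=a_m$, and $x_{m+3}\approx x_mx_{m+1}x_{m+2}$ with respect to $\delta_+$.
\item For $m\le L+2$, we have $\delta_-(x_m)=b_m$. For $m\le L-1$, we have $x_m\approx x_{m+1}x_{m+2}x_{m+3}$ with respect to $\delta_-$.
\item For $0\le m\le L-1$, both $\delta_+$ and $\delta_-$ are monomial in any three of $x_m,\dots,x_{m+3}$.
\item $\delta_+$ and $\delta_-$ are the only extensions of their common restriction to $K_0$. They are distinct and unramified over $K_0$.
\item $\delta_+(f)+\delta_-(f)>0$ for every $f\in A\setminus\bC$.
\end{enumerate}
\end{lem}

\begin{proof}
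Assertion (1) follows from \eqref{rec} by induction: since $a_m<a_{m+3}$, the product dominates in $x_{m+4}=x_{m+1}x_{m+2}x_{m+3}-x_m$.

Applying $\sigma$ to (1), we obtain $\delta_-(x_m)=b_m$ for $L\le m\le L+2$, and $x_{L-1}\approx x_Lx_{L+1}x_{L+2}$ with respect to $\delta_-$.
The same induction, run downwards, gives (2).

For (3), note that $\delta_+$ is monomial in $x_0,x_1,x_2$.
By (1), for $m\ge 0$ any two triples among $x_m,\dots,x_{m+3}$ are related, up to $\approx$, by a unimodular monomial substitution.
So $\delta_+$ is monomial in all such triples.
In particular, $\delta_-$ is monomial in $x_L,x_{L+1},x_{L+2}$, and (2) propagates this downwards.

For (4), we have $\delta_+(x_{L-1})=a_{L-1}<a_{L+3}=\delta_-(x_{L-1})$.
Thus the common restriction splits in the quadratic extension $K/K_0$.

For (5), the norm $f\sigma(f)$ lies in $\bC[x_L,x_{L+1},x_{L+2}]$.
It is not constant, because $f$ is not a unit by Lemma \ref{U}.
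Its weighted degree, which equals $\delta_+(f)+\delta_-(f)$, is therefore positive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main1}}\label{4}

By Lemma \ref{cone}(2), it is enough to treat $d=3$.
Put $m:=(k+1)N+1\ge3$ and
\[
\beta:=(x-y^2-z^2)\prod_{j=1}^N(x-jyz)^{k+1},\qquad
S:=\bC[x,y,z,u,v]/(u^2-xv^2-\beta).
\]
Give $x,y,z,u,v$ the degrees $2,1,1,m,m-1$.
The equation is then homogeneous of degree $2m$.

\begin{lem}\label{Scan}
$S$ is a normal domain with canonical singularities, and $\Cl(S)$ is finite.
\end{lem}

\begin{proof}
The elements $y,z$ form a regular sequence, and
\[
S/(y,z)=\bC[x,u,v]/(u^2-xv^2-x^m)
\]
is the Du Val singularity $D_{m+1}$.
By Elkik's theorem (\cite{El78}), a scheme of finite type over $\bC$ has rational singularities near any Cartier divisor which has rational singularities.
Applying this twice, we see that $\Spec S$ has rational singularities, and in particular is normal, near the origin.
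Every $\bG_m$-orbit has the origin in its closure, so the same holds everywhere.
Rational Gorenstein singularities are canonical (\cite[Corollary 5.24]{KoM98}).

Next we apply Lemma \ref{conic} with $B=\bC[x,y,z]$ and $\alpha=x$.
Modulo $x$, the element $\beta$ is a non-zero constant times $(y^2+z^2)(yz)^{(k+1)N}$, which is not a square in $\bC(y,z)$.
Modulo a prime factor of $\beta$, the element $x$ becomes $y^2+z^2$ or $jyz$, and neither is a square in $\bC(y,z)$.
Thus $S$ is a domain with finite class group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{cone} and \ref{Scan}, the hypersurface
\[
X:=\Proj S\subseteq\bP(2,1,1,m,m-1)
\]
is a $\bQ$-factorial klt Fano threefold with $\rho(X)=1$.
Its open subset $y\ne0$ is the hypersurface $u^2-xv^2=\beta(x,1,z)$ in $\bA^4$.
It contains the $N$ distinct lines
\[
u=v=x-jz=0\qquad(1\le j\le N).
\]
At a general point of the $j$-th line, $x$ is a unit and $\beta(x,1,z)$ is a unit times $(x-jz)^{k+1}$.
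After extracting roots of these units, the equation takes the form $u'v'=w^{k+1}$ in analytic coordinates $(u',v',w,z)$.
So $X$ has transversal type $A_k$ along the closure of each line.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main2}}\label{5}

By Lemma \ref{cone}(2), it is enough to treat $d=4$.
We keep the notation of \S\ref{3}.
The fourfold $X$ is constructed in \S\S\ref{5-1}--\ref{5-2}.
Each triple $x_n,x_{n+2},x_{n+3}$ then gives an explicit chart containing a component of the intersection of its two boundary divisors (\S\ref{5-3}).
These components are shown to be distinct in \S\ref{5-4}.

\subsection{A compactification of $U$}\label{5-1}
Regard $\bP:=\bP(1,a_L,a_{L+1},a_{L+2})$ as a compactification of $\Spec\bC[x_L,x_{L+1},x_{L+2}]$.
The recurrence for $a_m$ shows that $\gcd(a_L,a_{L+1},a_{L+2})=1$.
Hence, by Lemma \ref{degrees}(1) and (3), the valuation of the divisor at infinity is $-\delta_+|_{K_0}$.

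Let $Y$ be the normalization of $\bP$ in $K$.
Since $A$ is the integral closure of $\bC[x_L,x_{L+1},x_{L+2}]$ in $K$, the variety $Y$ contains $U$ as an open subset.
By Lemma \ref{degrees}(4), its complement consists of two prime divisors $D_\pm$ with valuations $-\delta_\pm$, and $D_++D_-$ is the pullback of the divisor at infinity.
In particular, $D_++D_-$ is $\bQ$-Cartier and ample.

\begin{lem}\label{fg}
$Y$ is a klt Fano threefold, and the ring
\[
\bigoplus_{(p,q)\in\bZ^2}H^0(Y,pD_++qD_-)
\]
is finitely generated.
\end{lem}

\begin{proof}
Use \eqref{omega} with $(y_0,y_1,y_2,y_3)=(x_{L+3},x_L,x_{L+1},x_{L+2})$.
Then $2\tau-1\approx\pm1$ with respect to $\delta_\pm$.
The torus-invariant form $\bigwedge_i dy_i/y_i$ has a simple pole along the divisor at infinity of $\bP$, and $Y\to\bP$ is \'etale at the generic points of $D_\pm$.
Therefore $\divi\omega=-(D_++D_-)$.
By Lemmas \ref{klt} and \ref{log}, $Y$ is a klt Fano threefold.

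A small $\bQ$-factorialization $Y'$ of $Y$ is klt with $-K_{Y'}$ nef and big, so it carries a klt boundary $\Delta$ with $-(K_{Y'}+\Delta)$ ample.
By \cite[Corollary 1.3.2]{BCHM10}, such a variety is a Mori dream space in the sense of \cite{HK00}.
Hence its multi-section rings are finitely generated.
Since $Y'\to Y$ is small, the ring in the statement is one of them.
\end{proof}

\subsection{Construction of the fourfold}\label{5-2}
Define valuations $\nu_\pm$ of $K(s,t)$ by
\begin{align*}
\nu_+\Bigl(\sum f_{p,q}s^pt^q\Bigr)&:=\min\{p-r\delta_+(f_{p,q})\},\\
\nu_-\Bigl(\sum f_{p,q}s^pt^q\Bigr)&:=\min\{q-r\delta_-(f_{p,q})\},
\end{align*}
where $f_{p,q}\in K$ and the minima are taken over the non-zero terms.
If $\delta_\pm$ is monomial in $y_1,y_2,y_3$, then $\nu_\pm$ is monomial in $y_1,y_2,y_3,s,t$.
We put
\[
R:=\{F\in A[s^{\pm1},t^{\pm1}]\mid \nu_+(F)\ge0,\ \nu_-(F)\ge0\}.
\]
Equivalently,
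\begin{equation}\label{R}
R=\bigoplus_{(p,q)\in\bZ^2}H^0\bigl(Y,\lfloor p/r\rfloor D_++\lfloor q/r\rfloor D_-\bigr)\,s^pt^q .
\end{equation}
We grade $R$ by $p+q$, so that $\deg s=\deg t=1$.

\begin{prop}\label{X}
$X:=\Proj R$ is a $\bQ$-factorial klt Fano fourfold with $\rho(X)=1$.
The loci $s=0$ and $t=0$ are prime divisors, and the complement of their union is $U\times\bG_m$.
\end{prop}

\begin{proof}
We check the assumptions of Lemma \ref{cone}.
The ring $R$ is normal, being the intersection of a normal domain with two valuation rings.
By \eqref{R}, it is generated by the $s^it^j$ with $0\le i,j<r$ as a module over a copy of the ring in Lemma \ref{fg}.
So $R$ is finitely generated.

Let $fs^pt^q$ be a non-zero element of $R$ with $f\in A$.
If $f$ is constant, then $p,q\ge0$.
Otherwise $p+q>0$ by Lemma \ref{degrees}(5).
Hence $R$ is non-negatively graded with $R_0=\bC$.

Since $\nu_+(s)=1$ and $\nu_-(s)=0$, we have $sR=\{F\in R\mid\nu_+(F)>0\}$.
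Thus $s$ is a prime element of $R$, and the corresponding valuation is $\nu_+$.
In the same way $t$ is a prime element with valuation $\nu_-$.
Moreover,
\begin{equation}\label{loc}
R[(st)^{-1}]=A[s^{\pm1},t^{\pm1}].
\end{equation}
By Nagata's theorem $\Cl(R)\simeq\Cl(A)$, which is finite by Lemma \ref{U}.

The form $\theta$ is regular and nowhere zero on the smooth open subset $st\ne0$ of $\Spec R$.
On $K_0(s,t)$, each $\nu_\pm$ is the valuation of a toric divisor in the variables $x_L,x_{L+1},x_{L+2},s,t$.
Its value group is $\bZ$ on both $K_0(s,t)$ and $K(s,t)$, so it is unramified.
As in the proof of Lemma \ref{fg}, formula \eqref{omega} shows that $\theta$ has a simple pole along $\nu_\pm$.
Hence $\divi\theta=-\divi(st)$, and $\Spec R$ is klt by Lemmas \ref{klt} and \ref{log}.

The first assertion now follows from Lemma \ref{cone}.
For the second, note that the degree zero part of \eqref{loc} is $A[(s/t)^{\pm1}]$.
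\end{proof}

\subsection{Local structure of the boundary}\label{5-3}
For $0\le m\le L+2$, we put
\[
\xi_m:=x_m\,s^{ra_m}t^{rb_m}.
\]
By Lemma \ref{degrees}, $\nu_\pm(\xi_m)=0$.
So $\xi_m$ is a homogeneous element of $R$ of degree $r(a_m+b_m)$.

Fix $n$ with $0\le n\le N-1$, and put
\[
I:=\{n,n+2,n+3\},\qquad \tau:=\frac{x_{n+1}}{x_nx_{n+2}x_{n+3}},\qquad \eta:=\xi_n\xi_{n+2}\xi_{n+3}.
\]
Since $a_{n+1}<a_{n+3}$ and $b_{n+1}<b_n$, we have $\nu_\pm(\tau)>0$.
The element $\eta\tau$ lies in $A[s^{\pm1},t^{\pm1}]$, and hence in $R$.
Therefore $g:=\eta(\eta-\eta\tau)$ is a homogeneous element of $R$ of positive degree with $\nu_\pm(g)=0$.
The localization $R_g$ contains $\tau$, $(1-\tau)^{-1}$ and the ring
\[
\Lambda:=\bC[\xi_n^{\pm1},\xi_{n+2}^{\pm1},\xi_{n+3}^{\pm1},s,t],
\]
whose five variables are algebraically independent.
For $i\in I$, we have $x_i^{-1}=s^{ra_i}t^{rb_i}\xi_i^{-1}\in st\Lambda$.
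Thus \eqref{tau} takes the form
\begin{equation}\label{tau2}
\tau(1-\tau)=h,\qquad h\in st\Lambda,\quad \deg h=\deg\tau=0 .
\end{equation}

\begin{lem}\label{chart}
We have $R_g=\Lambda[\tau,(1-\tau)^{-1}]$, and the natural map $\Lambda/s\Lambda\to R_g/sR_g$ is an isomorphism.
\end{lem}

\begin{proof}
Put $B:=\Lambda[\tau,(1-\tau)^{-1}]\subseteq R_g$.
The ring $B[(st)^{-1}]$ contains $g^{-1}$, the $x_i$ with $i\in I$, and $x_{n+1}=\tau x_nx_{n+2}x_{n+3}$.
These four terms generate $A$, so
\begin{equation}\label{same}
B[(st)^{-1}]=R_g[(st)^{-1}].
\end{equation}

By \eqref{tau2}, we have $\tau\in stB$.
Hence every $F\in B$ can be written as $F=F_0+sF_1$, where $F_1\in B$ and $F_0\in\bC[\xi_n^{\pm1},\xi_{n+2}^{\pm1},\xi_{n+3}^{\pm1},t]$.
By Lemma \ref{degrees}(3), $\nu_+$ is monomial in $x_n,x_{n+2},x_{n+3},s,t$.
Every term of $F_0$ has value $0$, so $\nu_+(F_0)=0$ unless $F_0=0$.
Since $\nu_+$ is non-negative on $R_g$, the condition $F\in sR_g$ forces $F_0=0$.
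This shows that
\[
B\cap sR_g=sB\qquad\text{and}\qquad B/sB\simeq\Lambda/s\Lambda .
\]
The same argument with $\nu_-$ gives $B\cap tR_g=tB$.

Now let $F\in R_g$.
By \eqref{same}, $s^it^jF\in B$ for some $i,j\ge0$.
The equalities $B\cap sR_g=sB$ and $B\cap tR_g=tB$ allow us to remove the factors $s$ and $t$ one at a time.
Hence $F\in B$.
\end{proof}

Let $Z_n$ be the locus $s=t=0$ in $\Spec R_g$.
By Lemma \ref{chart}, it is a three-dimensional torus with coordinates $\xi_i$ $(i\in I)$.
Let $C_n\subseteq X$ be the closure of its image.

\begin{prop}\label{type}
$C_n$ is an irreducible surface, and $X$ has transversal type $\frac{1}{\ell_n}(1,1)$ along it, where
\[
\ell_n:=r\cdot\gcd\{a_i+b_i\mid i\in I\}.
\]
\end{prop}

\begin{proof}
The element $\tau$ is quadratic over $\Frac\Lambda$, with minimal polynomial $T^2-T+h$.
Taking degree zero parts in Lemma \ref{chart}, we find that the open subset $g\ne0$ of $X$ is
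\[
\Spec\Lambda_0[T,(1-T)^{-1}]/(T^2-T+h),
\]
where $\Lambda_0$ is the degree zero part of $\Lambda$.
On $C_n$ we have $T=0$, so the projection to $\Spec\Lambda_0$ is \'etale along $C_n$.

The greatest common divisor of the degrees of the $\xi_i$ $(i\in I)$ is $\ell:=\ell_n$.
After a unimodular monomial change of these variables, we may write $\Lambda=\bC[\zeta_1^{\pm1},\zeta_2^{\pm1},\zeta_3^{\pm1},s,t]$ with $\deg\zeta_1=\deg\zeta_2=0$ and $\deg\zeta_3=\ell$.
Then
\[
\Lambda_0=\bC[\zeta_1^{\pm1},\zeta_2^{\pm1}]\bigl[s^\ell/\zeta_3,\ s^{\ell-1}t/\zeta_3,\ \dots,\ t^\ell/\zeta_3\bigr].
\]
Thus $\Spec\Lambda_0\simeq\bG_m^2\times\frac1\ell(1,1)$.
The open part $g\ne 0$ of $C_n$ is the inverse image of $\bG_m^2\times\{o\}$, where $o$ is the singular point.
\end{proof}

\subsection{Separation of the components}\label{5-4}

\begin{lem}\label{vanish}
Let $0\le n\le N-1$.
Then $\xi_m$ vanishes on $Z_n$ for every $m$ with $n+4\le m\le L+2$.
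\end{lem}

\begin{proof}
Let $0\le m\le L-1$.
Multiplying the relation $x_{m+3}\approx x_mx_{m+1}x_{m+2}$ of Lemma \ref{degrees}(1) by $s^{ra_{m+3}}t^{r(b_m+b_{m+1}+b_{m+2})}$, we obtain
\begin{equation}\label{cong}
\xi_m\xi_{m+1}\xi_{m+2}\equiv t^{\,r(b_m+b_{m+1}+b_{m+2}-b_{m+3})}\,\xi_{m+3}\pmod{sR}.
\end{equation}
The exponent of $t$ is positive, since $b_m>b_{m+3}$.

For $0\le m\le L+2$, the image of $\xi_m$ in
\[
R_g/sR_g=\bC[\xi_n^{\pm1},\xi_{n+2}^{\pm1},\xi_{n+3}^{\pm1},t]
\]
is non-zero, because $\nu_+(\xi_m)=0$.
Let $o_m$ be its $t$-adic order, and put $e_m:=b_m-o_m/r$.
By \eqref{cong},
\begin{equation}\label{e}
e_{m+3}=e_m+e_{m+1}+e_{m+2}\qquad(0\le m\le L-1).
\end{equation}
For $i\in I$, we have $o_i=0$ and so $e_i=b_i$.
Subtracting two consecutive instances of \eqref{e} gives $e_{m+4}=2e_{m+3}-e_m$.
Note also that $n+6\le L+2$.
Using the recurrence for $b_m$, we compute
\begin{align*}
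e_{n+4}&=2b_{n+3}-b_n,\\
e_{n+5}&=b_{n+2}+b_{n+3}+e_{n+4}=2b_{n+3}-b_{n+1},\\
e_{n+6}&=2e_{n+5}-b_{n+2}.
\end{align*}
That recurrence also gives $b_n>b_{n+1}>b_{n+2}+b_{n+3}>2b_{n+3}$.
Hence these three consecutive terms are negative.
By \eqref{e}, $e_m<0$ for all $m$ with $n+4\le m\le L+2$.
For such $m$ we get $o_m>rb_m>0$, which means that $\xi_m$ vanishes on $Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $0\le n<n'\le N-1$.
The homogeneous element $\xi_{n'+3}$ vanishes on $Z_n$ by Lemma \ref{vanish}, and it is invertible on $Z_{n'}$.
Hence $C_n\ne C_{n'}$.
The remaining assertions are Propositions \ref{X} and \ref{type}.
\end{proof}

\begin{eg}
For $N=2$, we have $L=5$ and
\begin{align*}
(a_0,\dots,a_7)&=(1,1,1,3,5,9,17,31),\\
(b_0,\dots,b_7)&=(521,289,149,83,57,9,17,31).
\end{align*}
The threefold $Y$ is a double cover of $\bP(1,9,17,31)$.
Since $\gcd(522,150,86)=\gcd(290,86,62)=2$, the fourfold $X$ has transversal type $\frac{1}{2r}(1,1)$ along both $C_0$ and $C_1$.
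\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks on Theorems \ref{main1} and \ref{main2}}\label{6}

\subsection{Surfaces over non-closed fields}
By \cite{Be09}, the condition $d\ge3$ in Theorem \ref{main1} cannot be weakened.
Our proof uses quadratic extensions of the residue fields at points of codimension two, and a complex surface has no such extensions.
Over a non-closed field, the same construction can work for surfaces.

\begin{eg}\label{real}
Let $N\ge2$, and grade
\[
S:=\bR[x,y,u,v]\Big/\Bigl(u^2-xv^2+\prod_{j=1}^N(x+jy^2)^2\Bigr)
\]
by giving $x,y,u,v$ the degrees $2,1,2N,2N-1$.
The quotient $S/(y)$ is a Du Val singularity of type $D_{2N+1}$, so $S$ is normal with canonical singularities, as in Lemma \ref{Scan}.
Neither $-(N!)^2y^{4N}$ nor $-jy^2$ is a square in $\bR(y)$, so $\Cl(S)$ is finite by Lemma \ref{conic}.
By Lemma \ref{cone}, $\Proj S$ is a log del Pezzo surface of Picard number one over $\bR$.
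It has $N$ real singular points of type $A_1$ at $(x,y,u,v)=(-j,1,0,0)$ for $1\le j\le N$.
\end{eg}

\subsection{Remaining boundedness statements}
For fixed $d$ and $\varepsilon>0$, the $\varepsilon$-lc Fano varieties of dimension $d$ form a bounded family (\cite[Theorem 1.1]{Bi21}).
Hence Problem \ref{prob} has a positive answer for them, and the minimal log discrepancies of the varieties in Theorem \ref{main1} necessarily tend to zero as $N$ grows.

If only non-canonical components are counted, a bound exists for $d=2$ by \cite{LX21}, and none exists for $d\ge4$ by Theorem \ref{main2}.
Our methods do not decide this variant in dimension three.

\begin{prob}
Is there a bound for the number of curves along which a $\bQ$-factorial klt Fano threefold of Picard number one has a transversal singularity that is not Du Val?
\end{prob}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BCHM10}

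\bibitem[Ba94]{Ba94} A.~Baragar, \emph{Asymptotic growth of Markoff--Hurwitz numbers}, Compositio Math. \textbf{94} (1994), 1--18.

\bibitem[Be09]{Be09} G.~Belousov, \emph{The maximal number of singular points on log del Pezzo surfaces}, J. Math. Sci. Univ. Tokyo \textbf{16} (2009), 231--238.

\bibitem[Bi21]{Bi21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Br13]{Br13} M.~V.~Brown, \emph{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. (9) \textbf{99} (2013), 655--667.

\bibitem[El78]{El78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

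\bibitem[GMR19]{GMR19} A.~Gamburd, M.~Magee and R.~Ronan, \emph{An asymptotic formula for integer points on Markoff--Hurwitz varieties}, Ann. of Math. (2) \textbf{190} (2019), 751--809.

\bibitem[GOST15]{GOST15} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Hu07]{Hu07} A.~Hurwitz, \emph{\"Uber eine Aufgabe der unbestimmten Analysis}, Arch. Math. Phys. (3) \textbf{11} (1907), 185--196.

\bibitem[Is79]{Is79} V.~A.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 19--43.

\bibitem[KeM99]{KeM99} S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

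\bibitem[Ko13]{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[KoM98]{KoM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LX21]{LX21} J.~Liu and L.~Xie, \emph{Number of singular points on projective surfaces}, arXiv:2103.04522.

\end{thebibliography}

\end{document}
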